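\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\diag{\operatorname{diag}}
\def\tr{\operatorname{tr}}

\title[Spinor BEC and dense soliton gases]{Spinor Bose--Einstein condensates: multi-soliton interactions and the kinetic equation for a gas with random polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the interaction of many solitons of the multicomponent nonlinear Schr\"odinger equations of {\bf BD.I} type, which describe one-dimensional spinor condensates. For ferromagnetic solitons the shifts of the centers depend on the polarizations, which change in every collision. We show that for independent polarizations, isotropic or magnetized, the shifts are additive up to fluctuations of order $\sqrt N$, with a Lyapunov exponent in place of the two-body shift. In the isotropic case we compute this kernel. We then prove that in a dense gas, with arbitrary phases, every soliton follows a characteristic of a kinetic equation with this kernel. The mass and spin distributions converge at the rate $N^{-1/2}$, up to logarithms.
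\end{abstract}
\maketitle

\section{Introduction}

For special scattering lengths, an elongated Bose--Einstein condensate (BEC) with spin $F=1$ or $F=2$ obeys an integrable multicomponent nonlinear Schr\"odinger (MNLS) equation \cite{IMW,UIW}. In a suitable orthonormal basis it reads
\begin{equation}\label{mnls}
iq_t+q_{xx}+2(q^\dag q)\,q-(q^Tq)\,\bar q=0,\qquad q(x,t)\in\C^n ,
\end{equation}
with $n=3$ and $n=5$ respectively. For any $n\ge3$ this is the Fordy--Kulish system \cite{FK} of the symmetric space $SO(n+2)/SO(n)\times SO(2)$.

Gerdjikov \cite{G10} computed the limits $t\to\pm\infty$ of a two-soliton solution of \eqref{mnls}. He found shifts that depend on the eigenvalues only, and conjectured that they add up in multi-soliton collisions; see also \cite{GG,G11}. His solitons are the \emph{polar} ones. The equation also has \emph{ferromagnetic} solitons \cite{IMW}. Their polarizations are changed by a Yang--Baxter map, as in other multicomponent models \cite{GV,CZ}, and each shift depends on the earlier collisions. No exact additive law in terms of the eigenvalues holds for them.

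Additivity is the basis of the kinetic theory of soliton gases \cite{Z,EK,ET}. Recent rigorous work locates the solitons in a dense KdV gas \cite{D} and treats the quasiparticles and the hydrodynamic limit of the Toda lattice \cite{A,AN}. In those models the two-body shift is a function of two spectral parameters. We know of no earlier derivation of a kinetic equation for solitons with random, evolving polarizations.

We give such a derivation for \eqref{mnls}. It passes from two solitons at $t=\pm\infty$ to $N$ solitons at finite times, while they still overlap. For unpolarized spin-1 solitons, the kernel $-\log(1-s)$ of the scalar theory is replaced by
\[
G(\lambda,\lambda')=-\frac{\log(1-s)}{s}-1,\qquad
s=\frac{4\operatorname{Im}\lambda\operatorname{Im}\lambda'}{|\lambda-\bar\lambda'|^2}.
\]
We carry the polar solitons of \cite{G10} along as the exactly additive case, but the new content is the ferromagnetic one.

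Section 2 recalls the dressing method and defines the position of a soliton. In Section 3 we prove additivity on average and find the kernel. Section 4 contains a deterministic estimate for $N$-soliton solutions at finite times. In Section 5 we solve the kinetic equation. The main result, Theorem \ref{main}, is proved in Section 6.

\section{The Lax representation and the soliton solutions}

\subsection{The dressing factors}
Write $\C^{n+2}=\C e_+\oplus\C^n\oplus\C e_-$. Let $S_0$ exchange $e_\pm$ and fix $\C^n$. Orthogonality of matrices and isotropy of lines refer to the form $z^TS_0z$. The Lax operator of \eqref{mnls} is $i\partial_x+Q-\lambda J$, where
\[
Q=\begin{pmatrix}0&q^T&0\\ \bar q&0&-q\\ 0&-q^\dag&0\end{pmatrix},\qquad J=\diag(1,0,-1).
\]
For an isotropic line $\ell$ put $H_\ell=P_\ell-P_{S_0\bar\ell}$, where $P$ denotes a Hermitian projector. For $\lambda_j=\mu_j+i\nu_j\in\C_+$ put
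\[
b_j(\lambda)=\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j},\qquad u_{j,\ell}(\lambda)=b_j(\lambda)^{H_\ell}.
\]
For matrices with values in $SO(n+2,\C)$ we write $f\sim g$ at $\lambda_j$ if $fg^{-1}$ is holomorphic there. The next lemma is standard; cf.\ \cite{DFG}.

\begin{lemma}\label{dress}
If $g$ is holomorphic near $\lambda_j$ with values in $SO(n+2,\C)$, then $u_{j,g(\lambda_j)\ell}\,g\sim u_{j,\ell}$ at $\lambda_j$.
\end{lemma}
\begin{proof}
The unitary elements of the group act transitively on isotropic lines, so we may assume $g(\lambda_j)\ell=\ell$. The eigenvalues of $\operatorname{ad}H_\ell$ on $so(n+2)$ are $0,\pm1$, and the nonnegative ones give the stabilizer of $\ell$. Near $\lambda_j$ we have $g=e^{Z}g_1$ with $[H_\ell,Z]=-Z$, $Z(\lambda_j)=0$ and $g_1\ell=\ell$. Conjugation by $b_j^{H_\ell}$ turns $Z$ into $Z/b_j$ and keeps $g_1$ holomorphic.
\end{proof}

Given distinct $\lambda_1,\dots,\lambda_N$ and isotropic lines $\ell_1,\dots,\ell_N$, define
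\[
u[\ell]=u_N\cdots u_1,\qquad u_k=u_{k,\ell_k'},\qquad \ell_k'=(u_{k-1}\cdots u_1)(\lambda_k)\,\ell_k .
\]
By Lemma \ref{dress}, $u[\ell]\sim u_{k,\ell_k}$ at each $\lambda_k$. Moreover $u[\ell]$ is holomorphic elsewhere in $\C_+$, unitary on $\R$ and equal to $1$ at infinity. By Liouville's theorem these properties determine it. Hence \emph{the factors may be introduced in any order}. The product depends continuously on the lines, and
\begin{equation}\label{facts}
\|u_j(\lambda)^{\pm1}\|=|b_j(\lambda)|^{-1}\ \ (\lambda\in\C_+),\qquad
u[\ell]=1+\frac U\lambda+\cdots,\quad iU=\sum_j2\nu_jH_{\ell_j'} .
\end{equation}

\subsection{The $N$-soliton solutions}
Let $\ell_k(x,t)$ be spanned by
\[
A_ke_++C_k-\frac{C_k^TC_k}{2A_k}\,e_-,\qquad A_k=a_ke^{-i\lambda_k(x+\lambda_kt)},\quad a_k\neq0,\quad C_k\in\C^n,
\]
and put $u=u[\ell(x,t)]$. The dressing method \cite{ZS,G10} states that $Q=[J,U]$ solves \eqref{mnls} and that $iu_x+Qu-\lambda[J,u]=0$. The block-diagonal part of the $\lambda^{-1}$ term of this identity is
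\begin{equation}\label{dens}
\partial_x(iU)_{\rm diag}=\diag(|q|^2,-\mathbf s,-|q|^2),\qquad \mathbf s=\bar qq^T-qq^\dag .
\end{equation}
Here $|q|^2$ is the mass density and $\mathbf s$ is the spin density.

We consider solutions whose solitons are all of one of two types:
\[
\begin{array}{llll}
\text{polar:}& C_k^TC_k=2,\ |C_k|\le c_0,&\gamma=2,& z_k^-=A_k^{-1}e_-;\\
\text{ferromagnetic:}& C_k^TC_k=0,\ |C_k|=1,&\gamma=1,& z_k^-=C_k .
\end{array}
\]
In both cases put $z_k^+=A_ke_+$, so that $\ell_k\to\C z_k^\pm$ as $x\to\pm\infty$. For $N=1$,
\[
q=-2i\nu\,\frac{A\bar C+(\gamma-1)C/\bar A}{|A|^2+|C|^2+(\gamma-1)|A|^{-2}} .
\]
This soliton has mass $2\gamma\nu$, velocity $v=-2\mu$, and its center is at $|A|=1$. The polar case is the soliton of \cite{G10}.

From now on the eigenvalues lie in a fixed closed rectangle $\Lambda\subset\C_+$ and the velocities $v_k$ are distinct. Constants denoted by $C$ and $c$ do not depend on $N$.

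\subsection{Positions of the solitons}
Let $u^{(k)}$ be the dressing factor built without the $k$-th soliton, and set
\begin{equation}\label{R}
R_k(x,t)=\left(\frac{|u^{(k)}(x,t,\lambda_k)z_k^+|}{|u^{(k)}(x,t,\lambda_k)z_k^-|}\right)^{1/\gamma}.
\end{equation}
This function tends to $0$ as $x\to-\infty$ and to $\infty$ as $x\to+\infty$. Any $x$ with $R_k(x,t)=1$ will be called a \emph{position} of the $k$-th soliton.

\begin{remark}
For $N=1$ the position is the center. For ferromagnetic solitons and any $N$, introducing the $k$-th factor last shows that a change of $\arg a_k$ changes $q(x,t)$ by at most $C\min(R_k,R_k^{-1})$. So the field feels the phase of a soliton only where $R_k$ is comparable to $1$.
\end{remark}

For $I\subset\{1,\dots,N\}$ put $\ell_j^I=\C z_j^+$ if $j\in I$, and $\ell_j^I=\C z_j^-$ otherwise. This places the solitons of $I$ infinitely far to the left and the others infinitely far to the right. Let $u^I=u[\ell^I]=1+U^I/\lambda+\cdots$, and let $u^{I,k}$ be the same product without $k$. These matrices are block-diagonal. With $b_I=\prod_{j\in I}b_j$,
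\[
u^I=(b_I/b_{I^c})^J\quad\text{(polar)},\qquad u^I=\diag(b_I,\,m_{I^c},\,b_I^{-1})\quad\text{(ferromagnetic)}.
\]
Here $m_K$ is the $n\times n$ dressing factor built from the lines $\C C_j$, $j\in K$. Its elementary factors are $b_j^{H_p}$, where $H_p=pp^\dag-\bar pp^T$ and $p$ is a unit isotropic vector.

Define $R_k^I$ by \eqref{R} with $u^{I,k}$ in place of $u^{(k)}$. Then
\[
\log R_k^I=\nu_k\big(x-X_k^I(t)\big),\qquad X_k^I(t)=v_kt+\frac{\Phi_k(I)-\log|a_k|}{\nu_k},
\]
where, with $K=I^c\setminus\{k\}$,
\begin{equation}\label{Phi}
\Phi_k(I)=-\log|b_{I\setminus\{k\}}(\lambda_k)|+
\begin{cases}\log|b_K(\lambda_k)|&\text{(polar)},\\ \log|m_K(\lambda_k)C_k|&\text{(ferromagnetic)}.\end{cases}
\end{equation}

Put $I_k^-=\{j:v_j>v_k\}$ and $I_k^+=\{j:v_j<v_k\}$. If $t\to\pm\infty$ with $x-v_kt$ bounded, then $\ell_j\to\ell_j^{I_k^\pm}$ for $j\ne k$. Introducing the $k$-th factor last, we see that $q$ approaches a single soliton centered at $X_k^{I_k^\pm}(t)$.

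We parametrize the solution by its \emph{incoming data}. The incoming position $y_k$ is defined by $X_k^{I_k^-}(t)=y_k+v_kt$. The incoming polarization $p_k$ of a ferromagnetic soliton is the direction of $m_{I_k^+}(\lambda_k)C_k$. These data can be prescribed freely. Starting from the slowest soliton, they determine the lines $\C C_k$, and then the numbers $|a_k|$. The phases $\arg a_k$ remain arbitrary.

\section{Soliton interactions with random polarizations}

\subsection{Two-soliton interactions}
For $\lambda=\mu+i\nu$ and $\lambda'=\mu'+i\nu'$ in $\C_+$ write
\[
b=\frac{\lambda-\lambda'}{\lambda-\bar\lambda'},\qquad s=1-|b|^2,\qquad G_0(\lambda,\lambda')=-\log(1-s).
\]
For polar solitons, \eqref{Phi} shows that adding $j$ to $I$ increases $\Phi_k$ by exactly $G_0(\lambda_k,\lambda_j)$. This is the additivity of centers conjectured in \cite{G10}. In this case we set $G=G_0$ and $\Psi=0$.

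Now consider ferromagnetic solitons. Given an ordering of the solitons from left to right, the polarization of $j$ is the direction of $m_K(\lambda_j)C_j$, where $K$ is the set of solitons to its right. The incoming data correspond to the order of decreasing velocities.

Let $k$ and $j$ be neighbors, with $k$ on the left and with polarizations $p,p'$. Exchanging them changes only these two polarizations, according to
\begin{equation}\label{YB}
b_k^{H_p}\,b_j^{H_{p'}}=b_j^{H_{\tilde p'}}\,b_k^{H_{\tilde p}},\qquad \tilde p=\frac{Tp}{|Tp|},\qquad T=b^{1-H_{p'}},
\end{equation}
where $(\lambda,\lambda')=(\lambda_k,\lambda_j)$. By \eqref{Phi} the exchange increases $\Phi_k$ by
\begin{equation}\label{zeta}
\zeta=G_0+\log|Tp|,\qquad |Tp|^2=\alpha+(1-\alpha-\beta)|b|^2+\beta|b|^4,
\end{equation}
where $\alpha=|p^\dag p'|^2$ and $\beta=|p^Tp'|^2$. Thus $\zeta$ takes every value in $[0,G_0]$.

Fix a Hermitian antisymmetric $n\times n$ matrix $h$, the magnetizing field. On the quadric of isotropic lines in $\C^n$, with its $O(n)$-invariant measure $dp$, consider the probability measures
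\[
\pi_\nu(dp)\propto e^{\nu\tr(hH_p)}\,dp .
\]
The case $h=0$ is the unpolarized gas. Invariant product measures of Yang--Baxter maps appear in \cite{KIP,SU}. For \eqref{YB} there is a short argument.

\begin{lemma}\label{inv}
If $p\sim\pi_{\nu_k}$ and $p'\sim\pi_{\nu_j}$ are independent, then $\tilde p,\tilde p'$ are independent with the same laws.
\end{lemma}
\begin{proof}
Up to terms independent of $p,p'$, the trace of the left side of \eqref{YB} is
\[
\frac{(b_k-1)(b_j-1)}{b_kb_j}\big[\alpha(1+b_kb_j)-\beta(b_k+b_j)\big].
\]
The functions $1+b_kb_j$ and $b_k+b_j$ agree at $\infty$ and differ at $\lambda_k$, so they are linearly independent. Hence the exchange preserves $\alpha$ and $\beta$.

After a choice of phases, $\alpha$ and $\beta$ determine the Gram matrix of the real and imaginary parts of $p,p'$. They therefore determine the $O(n)$-orbit of the pair of lines. The exchange thus maps each orbit to itself. It commutes with $O(n)$, so it preserves the unique invariant probability on each orbit, and hence $dp\,dp'$. Finally, the $\lambda^{-1}$ term of \eqref{YB} shows that $\nu_kH_p+\nu_jH_{p'}$ is conserved.
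\end{proof}

\begin{lemma}\label{anti}
For $p\sim\pi_\nu$, any matrix $T\neq0$ and $r\ge1$, the $L^r$ norm of $\log(|Tp|/\|T\|)$ is at most $Cr$, locally uniformly in $\nu$.
\end{lemma}
\begin{proof}
We may take $h=0$, since the density of $\pi_\nu$ is bounded. We have $1\ge|Tp|/\|T\|\ge|e^\dag p|$ for a unit vector $e=e_1+ie_2$ with $e_1,e_2$ real. After a change of phase, $|e_1|^2\ge1/2$.

Write $p=(\xi+i\eta)/\sqrt2$ with a uniform real orthonormal pair $\xi,\eta$. Then $\sqrt2\operatorname{Re}e^\dag p=e_1\cdot\xi+e_2\cdot\eta$. Given $\eta$, the vector $\xi$ is uniform on the unit sphere of $\eta^\perp$. So the conditional probability of $|e^\dag p|\le\epsilon$ is at most $C(\epsilon/|e_1^\perp|)^{1/2}$, where $e_1^\perp$ is the projection of $e_1$ on $\eta^\perp$. Since $\E|e_1^\perp|^{-1/2}\le C$, the variable $-\log|e^\dag p|$ has an exponential tail.
\end{proof}

\subsection{The averaged kernel}
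For independent $p\sim\pi_\nu$ and $p'\sim\pi_{\nu'}$ define
\begin{equation}\label{G}
G(\lambda,\lambda')=\E\zeta=G_0(\lambda,\lambda')-\Psi(\lambda,\lambda'),\qquad \Psi=-\E\log|Tp| .
\end{equation}

\begin{proposition}\label{kernel}
The function $\Psi$ is symmetric and continuous on $\C_+^2$, satisfies $0\le\Psi\le G_0$, and is superharmonic in $\lambda$. For $h=0$,
\begin{equation}\label{explicit}
G=\frac{n-2}{2}\int_0^1\big(\xi^{n-3}+(1-\xi)^{n-3}\big)\log\frac{1-s\xi}{1-s}\,d\xi .
\end{equation}
For $n=3$ and $n=4$ this equals $-s^{-1}\log(1-s)-1$.
\end{proposition}
\begin{proof}
Symmetry and the bounds follow from \eqref{zeta}. Continuity follows by dominated convergence, since $|Tp|^2\ge\alpha$ and $\log\alpha$ is integrable.

Let $\lambda\ne\lambda'$, and let $T_1,T_2,\dots$ be independent copies of $T$. By Lemma \ref{inv}, the direction of $T_l\cdots T_1p$ has law $\pi_\nu$ for every $l$. Hence $\E\log|T_l\cdots T_1p|=-l\Psi$. By Lemma \ref{anti},
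\[
-\Psi(\lambda,\lambda')=\lim_{l\to\infty}\frac1l\,\E\log\|T_l\cdots T_1\|,
\]
locally uniformly in $\lambda$. So $-\Psi$ is a top Lyapunov exponent. The $T_i$ are holomorphic in $\lambda$, and the laws of their projectors do not depend on $\lambda$. The limit is therefore subharmonic off $\lambda'$, and by continuity at $\lambda'$ too.

Let $h=0$. Write $\alpha=(1-\xi_1)(1-\xi_2)$ and $\beta=\xi_1\xi_2$, so that
\[
|Tp|^2=(1-s\xi_1)(1-s\xi_2).
\]
For $n=3$ we have $\xi_1=\xi_2=\sin^2(\theta/2)$, where $\theta$ is the angle between the two spins. This variable is uniform on $[0,1]$.

For $n\ge4$, let $M$ be the $2\times2$ matrix of scalar products of the orthonormal pairs representing $p$ and $p'$. It is a corner of a Haar orthogonal matrix, so its density is proportional to $\det(1-M^TM)^{(n-5)/2}$ on $\|M\|<1$ \cite{Ea}. The conformal and anticonformal parts of $M$ have moduli $\sqrt\alpha$ and $\sqrt\beta$, and its singular values are $|\sqrt\alpha\pm\sqrt\beta|$. Thus $\xi_1,\xi_2\in[0,1]$ and
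\[
\det(1-M^TM)=(1-\alpha-\beta)^2-4\alpha\beta=(\xi_1-\xi_2)^2 .
\]
Lebesgue measure on $M$ projects to a multiple of $d\alpha\,d\beta=|\xi_1-\xi_2|\,d\xi_1d\xi_2$. So the symmetrized pair $(\xi_1,\xi_2)$ has density proportional to $|\xi_1-\xi_2|^{n-4}$. Its marginal is the weight in \eqref{explicit}.
\end{proof}

For $h=0$ the ratio $G/G_0$ tends to $1/2$ as $s\to0$ and to $1$ as $s\to1$. So $G$ is not a multiple of the scalar kernel.

\subsection{$N$-soliton interactions}

\begin{theorem}\label{add}
Let the incoming polarizations be independent with laws $\pi_{\nu_k}$. For all $k$, all deterministic $I$ and all $r\ge2$,
\[
\Big\|\nu_k\big(X_k^I(t)-y_k-v_kt\big)-\sum_{j\ne k}G(\lambda_k,\lambda_j)\big(1_{j\in I}-1_{v_j>v_k}\big)\Big\|_{L^r}\le Cr^{3/2}\sqrt N .
\]
For polar solitons the left side vanishes.
\end{theorem}

The choice $I=I_k^+$ gives the total shift of the $k$-th soliton.

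\begin{proof}
We must estimate $\Phi_k(I)-\Phi_k(I_k^-)$, and we may assume $k\notin I$. Passing through $I\cap I_k^-$, it is enough to treat $\Phi_k(I'')-\Phi_k(I')$ for $I'\subset I''\not\ni k$.

Order the solitons as follows: first $I'$, then $k$, then the $l$ solitons of $I''\setminus I'$, then the rest. By Lemma \ref{inv}, the polarizations in this order are independent with laws $\pi_{\nu_j}$. Move $k$ through the block of $l$ solitons. The matrices $T_1,\dots,T_l$ that it meets are independent. Its polarization $p^{(i)}$ after $i$ steps has law $\pi_{\nu_k}$ and is independent of $T_{i+1},\dots,T_l$. By \eqref{zeta} and \eqref{G}, the increment of $\Phi_k$ has mean $\sum_{j\in I''\setminus I'} G(\lambda_k,\lambda_j)$. Its random part is $\sum_i\eta_i$, with $\eta_i=\log|T_ip^{(i-1)}|$.

Put
\[
\varphi_i(p)=\E\log|T_l\cdots T_{i+1}p|,\qquad c_i=\E\log\|T_l\cdots T_{i+1}\| .
\]
The Doob martingale of $\sum_i\eta_i$ has the differences
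\[
D_0=\varphi_0(p^{(0)})-\E\varphi_0(p^{(0)}),\qquad D_i=\eta_i+\varphi_i(p^{(i)})-\varphi_{i-1}(p^{(i-1)}).
\]
Since $\|T_i\|=1$, Lemma \ref{anti} and Minkowski's inequality bound the $L^r$ norms of $\eta_i$ and of $\varphi_i(p^{(i)})-c_i$ by $Cr$. As $\E D_i=0$, we get $\|D_i\|_r\le Cr$. The martingale inequality $\|\sum D_i\|_r^2\le(r-1)\sum\|D_i\|_r^2$ of \cite{Rio} completes the proof.
\end{proof}

\begin{remark}
The order $\sqrt N$ is sharp. For $h=0$ the law of $\zeta$ given $p$ does not depend on $p$. The total shift of the fastest soliton is then a sum of $N-1$ independent variables. Their variances are bounded below, because $s$ is bounded below on $\Lambda^2$.
\end{remark}

\section{The $N$-soliton solution at finite times}

The numbers $X_k^I$ refer to infinitely separated solitons. We now show that they also describe overlapping solitons, provided that $I$ is nearly consistent with them. Factoring out $u^I$ is the usual reorientation of poles \cite{DKKZ}. Related notions of effective position are used in \cite{D,A}.

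\begin{lemma}\label{loc}
There are constants $K_0,C$, depending only on $n,\Lambda,c_0$, with the following property. Let $\delta\le\min(\frac12,\min_\Lambda\nu)$ be a positive lower bound for the distances between the eigenvalues, and let $\Omega=K_0N\delta^{-3}$. For any $(x,t)$ and any $I$ put
\[
\mathcal B=\{j\in I:R_j^I<\Omega\}\cup\{j\notin I:R_j^I>\Omega^{-1}\}.
\]
Then, for all $k$,
\[
\|U-U^I\|\le C(1+|\mathcal B|),\qquad |\log R_k-\log R_k^I|\le C(1+|\mathcal B|)\log\frac1\delta .
\]
\end{lemma}
\begin{proof}
Replace $\ell_j$ by $\ell_j^I$ for $j\in\mathcal B$, and call the resulting dressing factor $\tilde u=1+\tilde U/\lambda+\cdots$. Introducing the factors of $\mathcal B$ last, we get $\|U-\tilde U\|\le C|\mathcal B|$ from \eqref{facts}. Next we show that $E=\tilde u(u^I)^{-1}$ is close to $1$.

At $\lambda_j$ with $j\in\mathcal B$, the matrix $E$ is holomorphic; put $Z_j=0$. For $j\notin\mathcal B$ consider the lines
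\[
\ell'=u^{I,j}(\lambda_j)\ell_j,\qquad \ell''=u^{I,j}(\lambda_j)\ell_j^I .
\]
By the block form of $u^{I,j}$ and the definition of $R_j^I$, the angle between them is at most $C/\Omega$. Hence $\ell'=e^{Z_j}\ell''$ with $[H_{\ell''},Z_j]=-Z_j$, $Z_j^3=0$ and $\|Z_j\|\le C/\Omega$. Lemma \ref{dress} with $g=e^{-Z_j}u^{I,j}$ gives, at $\lambda_j$,
\[
\tilde u\sim u_{j,\ell_j}\sim b_j^{H_{\ell''}}e^{-Z_j}u^{I,j}=e^{-Z_j/b_j}\,u^I .
\]
So $Ee^{Z_j/b_j}$ is holomorphic at $\lambda_j$. By the symmetry $E(\bar\lambda)^\dag=E(\lambda)^{-1}$, the matrix $Ee^{-b_jZ_j^\dag}$ is holomorphic at $\bar\lambda_j$.

Draw circles of radius $\delta/3$ about the $2N$ points $\lambda_j,\bar\lambda_j$. Let $W$ be the maximum of $\|E\|$ on them. Let $\epsilon$ be the largest distance from $1$ of the above exponentials on the corresponding circles. For $K_0$ large, $4N\epsilon\le1/4$.

The pole of $E$ at $\lambda_j$ has order at most two, and its principal part is that of $E(1-e^{Z_j/b_j})$. By Cauchy's estimates this principal part is at most $2W\epsilon$ on and outside the circle. The same holds at $\bar\lambda_j$. Now $E-1$ is the sum of its principal parts, so $\|E-1\|\le W/4$ outside the open discs. It follows that $W\le4/3$ and $\|E-1\|\le1/3$ there. A Cauchy integral over a fixed large circle gives $\|\tilde U-U^I\|\le C$. This proves the first estimate.

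For the second, repeat the argument without the $k$-th soliton. By \eqref{facts}, removing it changes each $R_j^I$ by a factor at most $C\delta^{-2}$. On the circles we then have $\|Z_j/b_j\|\le C\delta^{-3}/\Omega$, so $4N\epsilon\le1/4$ still holds for $K_0$ large. The point $\lambda_k$ lies outside the remaining discs. Therefore
\[
\tilde u^{(k)}(\lambda_k)=E'\,u^{I,k}(\lambda_k),\qquad \|E'-1\|\le1/3 .
\]
Finally, $u^{(k)}$ and $\tilde u^{(k)}$ are obtained from a common factor by multiplying on the left by at most $|\mathcal B|$ elementary factors each. At $\lambda_k$ these factors and their inverses have norm at most $C/\delta$. Inserting this in \eqref{R} gives the claim.
\end{proof}

\section{The kinetic equation}

We write $(Gf)(\lambda)=\int_\Lambda G(\lambda,\lambda')f(\lambda')\,d\lambda'$, with area measure, and similarly for $G_0$ and $\Psi$. The operator $G$ is compact from $L^\infty(\Lambda)$ to $C(\Lambda)$.

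For the scalar kernel, positivity of the density of states was derived from potential theory in \cite{KT}. There $G_0$ is a Green function. Our kernel is not, and we use the sign of $\Delta\Psi$ instead.

\begin{lemma}\label{max}
Let $\kappa$ be measurable with $0\le\kappa\le\kappa_0$. Then the operator $1+G\kappa:\ w\mapsto w+G(\kappa w)$ is invertible on $C(\Lambda)$, and
\[
\|(1+G\kappa)^{-1}\|\le C,\qquad 0<c\le(1+G\kappa)^{-1}\nu\le\nu .
\]
The constants depend on $\kappa$ only through $\kappa_0$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the cone of positive continuous superharmonic functions on $\C_+$.

\emph{Step 1: if $w+G(\kappa w)=r\in\mathcal P$ and $w\ge0$ on $\Lambda$, then $0<w\le r$ on $\Lambda$.} The upper bound follows from $G\ge0$. Extend $\kappa$ by zero, and extend $w$ to $\C_+$ by
\[
w=r+\Psi(\kappa w)-G_0(\kappa w).
\]
By Proposition \ref{kernel}, $\Delta w\le4\pi\kappa w$ in distributions. In particular $w$ is superharmonic off $\Lambda$. Since $G_0(\kappa w)\to0$ at $\R\cup\{\infty\}$, the minimum principle gives $w\ge0$ on $\C_+$. Then $\Delta w\le4\pi\kappa_0w$, and the strong minimum principle gives $w>0$ or $w\equiv0$. The latter would force $r\equiv0$.

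\emph{Step 2: invertibility.} Suppose that $\tau_*>0$ is the smallest $\tau$ for which $1+\tau G\kappa$ is not invertible. By Step 1 and continuity in $\tau$,
\begin{equation}\label{hom}
0<(1+\tau G\kappa)^{-1}r\le r\qquad(r\in\mathcal P,\ 0\le\tau<\tau_*).
\end{equation}
By the Fredholm alternative there is a real $w\ne0$ with $w=\tau_*(\Psi-G_0)(\kappa w)$. Splitting $\kappa w$ into its positive and negative parts, we see that $w$ is a difference of two elements of $\mathcal P$. By \eqref{hom}, $(1+\tau G\kappa)^{-1}w$ stays bounded as $\tau\uparrow\tau_*$. But it equals $w/(1-\tau/\tau_*)$, a contradiction. So no such $\tau_*$ exists, and \eqref{hom} holds for all $\tau\ge0$. In particular it holds for $\tau=1$ and $r=\nu$.

\emph{Step 3: uniformity.} Let $0\le\kappa_i\le\kappa_0$, let $w_i$ be bounded in $C(\Lambda)$, and let $(1+G\kappa_i)w_i\to r$ uniformly. Along a subsequence $\kappa_i\to\kappa$ weak-$*$ and, by compactness of $G$, $w_i\to w$ uniformly. Then $(1+G\kappa)w=r$. The case $r=0$, $\|w_i\|=1$ is impossible by Step 2, which bounds the inverses. The case $r=\nu$ then gives the uniform lower bound.
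\end{proof}

Let $\rho(\lambda,y)$ be a continuous, compactly supported probability density on $\Lambda\times\R$. With $v(\lambda)=-2\operatorname{Re}\lambda$ put
\[
F(\lambda,y)=\int_{-\infty}^y\rho(\lambda,y')\,dy',\qquad
g(\lambda)=\int_{v(\lambda')>v(\lambda)}G(\lambda,\lambda')F(\lambda',\infty)\,d\lambda' .
\]
The function $g$ is continuous. We look for $Y(\,\cdot\,;x,t)\in C(\Lambda)$ such that
\begin{equation}\label{Y}
\nu Y+Gm=\nu(x-vt)+g,\qquad m(\lambda;x,t)=F\big(\lambda,Y(\lambda;x,t)\big).
\end{equation}
Fixed-point equations of this kind are used in generalized hydrodynamics \cite{HD}.

\begin{theorem}\label{kin}
Equation \eqref{Y} has a unique solution for all $(x,t)\in\R^2$. It is $C^1$ in $(x,t)$, with $c\le Y_x\le1$ and $|Y_t|\le C$. The functions $f=m_x\ge0$ and $V=-Y_t/Y_x$ satisfy, the first equation in distributions,
\begin{equation}\label{El}
\begin{gathered}
f_t+(Vf)_x=0,\\
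V(\lambda)=v(\lambda)+\frac1\nu\int_\Lambda G(\lambda,\lambda')\big(V(\lambda)-V(\lambda')\big)f(\lambda')\,d\lambda' .
\end{gathered}
\end{equation}
The curves $x=X(\lambda,y;t)$ defined by $Y(\lambda;x,t)=y$ are the characteristics, $\dot X=V$.
\end{theorem}
\begin{proof}
Since $F$ is bounded and $G$ is compact, Schauder's theorem gives a solution. For two solutions, $w=\nu(Y-Y')$ satisfies $(1+G\kappa)w=0$, where $\nu\kappa$ is a difference quotient of $F$. So $w=0$ by Lemma \ref{max}.

The linearization of \eqref{Y} in $\nu Y$ is $1+G\kappa$ with $\kappa=\rho(\lambda,Y)/\nu$. The implicit function theorem gives $C^1$ dependence, with
\[
\nu Y_x=(1+G\kappa)^{-1}\nu,\qquad \nu Y_t=-(1+G\kappa)^{-1}(\nu v).
\]
The bounds follow from Lemma \ref{max}.

We have $f=\rho(\lambda,Y)Y_x$ and $m_t=-Vf$, which gives the conservation law. Differentiating \eqref{Y} gives $\nu Y_x=\nu-Gf$ and $\nu Y_t=-\nu v+G(Vf)$. Hence $V(\nu-Gf)=\nu v-G(Vf)$, which is the second equation of \eqref{El}.
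\end{proof}

\begin{remark}\label{dense}
No diluteness is assumed. The solutions above satisfy $Gf<\nu$. Conversely, let $f_0(\lambda,x)$ be any continuous, compactly supported probability density with $Gf_0<\nu$. Compute $g$ from its $\lambda$-marginal, put $m_0=\int_{-\infty}^xf_0$ and $Y_0=x+(g-Gm_0)/\nu$, and define $\rho$ by $\rho(\lambda,Y_0)\,\partial_xY_0=f_0$. Then $f(\,\cdot\,;x,0)=f_0$.
\end{remark}

\section{The hydrodynamic limit}

Let $(\lambda_k,y_k/N)$, $k=1,\dots,N$, be independent with density $\rho$. For ferromagnetic solitons, let the incoming polarizations be conditionally independent with laws $\pi_{\nu_k}$, and put $\sigma(\nu)=\int H_p\,\pi_\nu(dp)$. For polar solitons, let the $C_k$ be arbitrary with $|C_k|\le c_0$, and put $\sigma=0$. The phases $\arg a_k$ are arbitrary and may depend on all other data. Let $q_N$ be the resulting solution of \eqref{mnls} and $\mathbf s_N$ its spin density.

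\begin{theorem}\label{main}
Fix $d\ge2$ and put $\varepsilon_N=N^{-1/2}(\log N)^{3/2}$. There is $C=C(n,\Lambda,\rho,h,c_0,d)$ such that, with probability at least $1-CN^{-d}$, the following holds for all $x\in\R$, all $|t|\le N^d$ and all choices of the phases.

{\rm(a)} The mass and the spin are given by the solution of the kinetic equation:
\begin{gather*}
\Big|\frac1N\int_{-\infty}^{Nx}|q_N(x',Nt)|^2dx'-\int_\Lambda2\gamma\nu\,m(\lambda;x,t)\,d\lambda\Big|\le C\varepsilon_N,\\
\Big\|\frac1N\int_{-\infty}^{Nx}\mathbf s_N(x',Nt)\,dx'-\int_\Lambda2\nu\sigma(\nu)\,m(\lambda;x,t)\,d\lambda\Big\|\le C\varepsilon_N .
\end{gather*}

{\rm(b)} For every $k$,
\[
\Big|\frac1N\log R_k(Nx,Nt)-\nu_k\Big(Y(\lambda_k;x,t)-\frac{y_k}N\Big)\Big|\le C\varepsilon_N\log N .
\]
In particular, every position $x_k$ of the $k$-th soliton at time $Nt$ satisfies
\[
\big|x_k-NX(\lambda_k,y_k/N;t)\big|\le C\sqrt N(\log N)^{5/2}.
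\]
\end{theorem}

\begin{proof}
We may assume that $N$ is large. Since $\rho$ is bounded, the velocities are distinct almost surely. The eigenvalues are $\delta=N^{-d}$ apart, except with probability $CN^2\delta^2\le CN^{-d}$.

Consider the $O(N^{2d+3})$ points $(x,t)\in N^{-1}\mathbb Z^2$ with $|x|\le N^{d+1}$ and $|t|\le N^d+1$. For each of them put
\[
I=\{j:\ y_j<NY(\lambda_j;x,t)\}.
\]
This set does not depend on the polarizations. We claim that each of the following estimates fails with probability $O(N^{-3d-4})$, if its constant is large enough.

(i) For a given $k$,
\begin{equation}\label{key}
\big|Nx-X_k^I(Nt)-\big(NY(\lambda_k;x,t)-y_k\big)\big|\le C_1N\varepsilon_N .
\end{equation}
Indeed, condition on all $(\lambda_j,y_j)$ and apply Theorem \ref{add} with $r=(3d+4)\log N$. By Markov's inequality, $\nu_k(X_k^I(Nt)-y_k-Nv_kt)$ is within $CN\varepsilon_N$ of
\[
\sum_{j\ne k}G(\lambda_k,\lambda_j)\big(1_{j\in I}-1_{v_j>v_k}\big).
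\]
Given $(\lambda_k,y_k)$, the terms of this sum are independent with mean $(Gm-g)(\lambda_k)$. They have a uniformly bounded exponential moment, because $e^{G/2}\le1/|b|$ is integrable. By Bernstein's inequality the sum is $N(Gm-g)(\lambda_k)+O(N\varepsilon_N)$. Now \eqref{key} follows from \eqref{Y}.

(ii) At most $CN\varepsilon_N$ indices satisfy $|NY(\lambda_j;x,t)-y_j|\le2C_1N\varepsilon_N$. Each index does so independently, with probability $O(\varepsilon_N)$, so Chernoff's bound applies.

(iii) The $(+,+)$ entry of $i(U^I-U^\emptyset)$ is within $CN\varepsilon_N$ of $N\int2\gamma\nu m$, and its middle block is within $CN\varepsilon_N$ of $-N\int2\nu\sigma m$. By \eqref{facts} the entry equals $\sum_{j\in I}2\gamma\nu_j$. The middle block is zero in the polar case. In the ferromagnetic case it equals $-\sum_{j\in I}2\nu_jH_{p_j'}$, where $p_j'$ are the polarizations in an order that places $I$ on the left. By Lemma \ref{inv} they are conditionally independent with laws $\pi_{\nu_j}$. Hoeffding's inequality gives both bounds.

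By a union bound, (i)--(iii) hold at all grid points and for all $k$, except with probability $CN^{-d}$. The rest of the argument is deterministic.

For $|x|\le N^{d+1}$ use the set $I$ of the nearest grid point. By Theorem \ref{kin}, the quantities $NY$, $Nm$ and $Nx-X_k^I(Nt)$ differ from their grid values by $O(1)$. For $|x|>N^{d+1}$ use the nearest grid point as well. There $I$ is empty or full and $m$ no longer depends on $x$. The quantities $NY$ and $Nx-X_k^I(Nt)$ then change by the same amount, in the direction away from the support of $\rho$. Thus in all cases \eqref{key} and (iii) persist, with an additional error $O(1)$.

Apply Lemma \ref{loc} at the point $(Nx,Nt)$. Here $\log\Omega=O(\log N)$. By \eqref{key} and the definition of $I$, every index in $\mathcal B$ is among those counted in (ii). So $|\mathcal B|\le CN\varepsilon_N$.

As $x\to-\infty$ we have $U\to U^\emptyset$. By \eqref{dens}, the integrals of $|q_N|^2$ and $-\mathbf s_N$ are the corresponding blocks of $i(U-U^\emptyset)$. The first estimate of Lemma \ref{loc} and (iii) give (a). The second estimate and \eqref{key} give the first claim in (b). The bound on the positions follows from $Y_x\ge c$.
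\end{proof}

The map $(\lambda,y)\mapsto(\lambda,X(\lambda,y;t))$ carries $\rho$ to $f$. Hence (b), the Borel--Cantelli lemma and the law of large numbers show that, for each $t$, almost surely
\[
\frac1N\sum_{k=1}^N\delta_{(\lambda_k,\,x_k/N)}\ \longrightarrow\ f(\lambda;x,t)\,d\lambda\,dx
\]
weakly. So $f$ is the density of states of the gas.

\section{Conclusions and discussion}

The additivity of center shifts conjectured in \cite{G10} is exact for polar solitons and fails for ferromagnetic ones. For independent polarizations with laws $\pi_\nu$ it is restored up to fluctuations of order $\sqrt N$, with the averaged kernel \eqref{G}. This averaged law also governs the gas while its solitons overlap. It yields the kinetic equation \eqref{El} for every continuous, compactly supported initial density of states with $Gf_0<\nu$, and it locates each of the $N$ solitons.

Three cases are not covered. The first is the limiting density $Gf_0=\nu$. The second is a gas with radiation. The third is a mixture of the two types of solitons: a ferromagnetic soliton changes the norm of the vector $C_k$ of a polar one, so the bound on that norm used in Lemma \ref{loc} is lost.

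\end{document}
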